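\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}

\title[Once-reinforced random walk is generically ballistic]{Once-reinforced random walk in the plane\\ is generically ballistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for generic periodic initial weights on $\ZZ^2$, weakly
once-reinforced random walk is transient, with nonzero speed and Gaussian
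fluctuations. The weights may be arbitrarily close to constant weights,
for which the walk is conjectured to be recurrent. The direction of escape
is given by an explicit formula in terms of effective resistances. For
constant weights and every nontrivial reinforcement, we show that the walk
is ballistic if a suitable periodic set of edges is crossed in advance.
From the usual initial state, it has zero speed in every dimension $d\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Give each edge of a graph a positive weight, and let a walker choose its
next edge with probability proportional to the weight. When an edge is
crossed for the first time, multiply its weight by $\beta>0$. This is the
once-reinforced random walk of Davis \cite{Davis}. On $\ZZ^d$ the initial
weights are usually all equal to one. Keane asked whether the walk on
$\ZZ^2$ is recurrent (see \cite{DHS}), and Sidoravicius conjectured that it
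is recurrent for every $\beta>1$ (see \cite{KSS}). Simulations and
heuristics in \cite{FGP} predict more: every $\beta>1$ should confine the
planar walk to distances of order $n^{1/3}$. On $\ZZ^2$, neither recurrence
nor transience is known for any $\beta>1$.

Benjamini, Kozma and Schapira \cite{BKS} introduced balanced excited walks
as an approach to this model. Those walks remember the sites they have
visited but remain martingales. Peres and Qin \cite{PQ} proved that the
three-dimensional walk $M(3,2,1)$ is transient, and Qin \cite{Qin} proved
that the planar walk $M(2,1,2)$ is recurrent. In both papers a compensating
term records the first departures, and the walk turns out to have the same
type as the lattice. Here we study the corresponding term for the
once-reinforced walk, which records first crossings of edges. We find that
in the plane it typically overwhelms the martingale.

For $\beta>1$, recurrence is known on $\ZZ$ \cite{Davis}, on the ladder
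\cite{Sellke}, on every recurrent tree \cite{ABGK,CKS}, and on cylinders
$\ZZ\times\Gamma$ when $\beta$ is large \cite{KSS}. Elboim and Kozma
\cite{EK} proved transience on $\ZZ^d$ for $d\ge6$ and weak reinforcement.
Bou-Rabee and Peres \cite{BP} showed that the range on $\ZZ^d$ is at least
of order $n^{d/(d+1)}$.

The closest precedent for our results is an example of Amir, Benjamini,
Gurel-Gurevich and Kozma \cite{ABGK}. Their walk on $\ZZ^2$ raises the
weight of the edge on its right, and is transient. The preferred direction
is part of their rule, whereas reinforcement treats all edges and both
directions of crossing alike. A transient rotor walk on a doubly periodic
plane graph appears in \cite[Proposition 1.3]{BP2}. In physics, the
principle that spatial asymmetry and memory together can produce transport
is known as the ratchet effect \cite{Magnasco}.

\subsection{Main results}

Weights on $\ZZ^2$ are \emph{$p$-periodic} if they are invariant under
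translation by $p\ZZ^2$. They form the space $(0,\infty)^{2p^2}$. We call
the walk $(X_n)$ \emph{ballistic} if $X_n/n$ converges almost surely to a
deterministic nonzero vector.

\begin{theorem}\label{thm:generic}
Let $p\ge2$. There is an open dense set of $p$-periodic weights, of full
Lebesgue measure, with the following property. For each $c$ in this set
there is $a_0>0$ such that the once-reinforced random walk on $\ZZ^2$ with
initial weights $c$ is ballistic whenever $0<|\beta-1|<a_0$. In particular,
it visits every vertex finitely often, almost surely.
\end{theorem}

Thus there are weights, as close to one as we please, for which every
sufficiently weak reinforcement destroys recurrence. The theorem follows
from an explicit criterion that holds on general lattices.

A \emph{periodic network} is a connected, locally finite graph $(V,E)$ with
weights $c_e>0$ and a free action $x\mapsto x+k$ of $\ZZ^2$ that preserves
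edges and weights and has finitely many vertex orbits. Orient the edges in
a translation invariant way. For $e=(x,y)$ write $\nabla_ef=f(y)-f(x)$, and
put $\Delta f(x)=\sum_yc_{xy}(f(y)-f(x))$. Let $R(x,y)$ be the effective
resistance, and let $R_e=R(x,y)$. Up to additive constants, there are
unique functions $h:V\to\RR^2$ and $\psi:V\to\RR$ with
\begin{equation}\label{eq:hpsi}
\begin{aligned}
 h(x+k)&=h(x)+k,& \Delta h(x)&=0,\\
 \psi(x+k)&=\psi(x),& \Delta\psi(x)&=\sum_{e\ni x}c_eR_e-2 .
\end{aligned}
\end{equation}
We measure positions by $h$. For $p$-periodic weights on $\ZZ^2$ we have
$h(x)=x/p+O(1)$. Define
\begin{equation}\label{eq:rho}
 \rho:=-\sum_{e\in E/\ZZ^2}\frac{c_e\,\nabla_e\psi}{2-c_eR_e}\,\nabla_eh
 \ \in\RR^2 .
\end{equation}
The denominators are at least one, since $c_eR_e\le1$.

\begin{theorem}\label{thm:weak}
Consider a periodic network with $\rho\ne0$. For every $\beta\ne1$
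sufficiently close to one, there is $v=v(\beta)\ne0$ such that
$h(X_n)/n\to v$ almost surely, and
$n^{-1/2}(h(X_{\lfloor nt\rfloor})-ntv)_{t\ge0}$ converges in law to a
Brownian motion with deterministic covariance. Moreover,
\[
 \lim_{\beta\downarrow1}\frac{v(\beta)}{|v(\beta)|}=\frac{\rho}{|\rho|},
 \qquad
 \lim_{\beta\uparrow1}\frac{v(\beta)}{|v(\beta)|}=-\frac{\rho}{|\rho|}.
\]
\end{theorem}

The next two theorems concern unit weights and place no restriction on the
strength of the reinforcement. In the first, we change only the initial
state.

\begin{theorem}\label{thm:state}
Let $\beta>0$, $\beta\ne1$, and let $N$ be sufficiently large, depending on
$\beta$. On $\ZZ^2$ with unit weights, declare all edges to be crossed at
time zero, except $\{x,x+e_1\}$ and $\{x,x+e_2\}$ for $x\in N\ZZ^2$. The
once-reinforced random walk started from this state is ballistic, with
velocity a positive multiple of $e_1+e_2$.
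\end{theorem}

\begin{theorem}\label{thm:zero}
Let $d\ge2$ and $\beta>0$. For the once-reinforced random walk on $\ZZ^d$
with unit weights and no edges crossed in advance, almost surely every
coordinate is unbounded above and below, and $X_n/n\to0$.
\end{theorem}

We do not answer Keane's question. Theorems \ref{thm:generic} and
\ref{thm:state} show that the conjectured answer is unstable. No proof of
recurrence can hold uniformly for weights and $\beta$ near one, and no
proof, even for large $\beta$, can hold uniformly in the initial set of
crossed edges.

\subsection{Why reinforcement is not balanced}

Put $a=\beta-1$. Once an edge $e$ has been crossed, let $s_e=\pm1$ record
whether its first crossing agreed with its orientation. The position is not
a martingale, but
\[
 h(X_n)+a\sum_{e\text{ crossed by time }n}s_e\nabla_eh
\]
is. For $a>0$, each edge therefore gives the walk a single push against the
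direction of its first crossing. On a tree all these pushes point toward
the starting vertex. When there are cycles, their directions are random.

To see where a bias can arise, consider two uncrossed edges in series, with
weights $c_1$ and $c_2$. A walker enters the first with weight $c_1$ and
then continues with probability $c_2/(\beta c_1+c_2)$. The weights for
passing directly through the pair in the two directions are thus
\[
 \frac{c_1c_2}{\beta c_1+c_2}\qquad\text{and}\qquad
 \frac{c_1c_2}{c_1+\beta c_2}.
\]
They differ unless $\beta=1$ or $c_1=c_2$. This alone proves nothing, since
the attraction toward crossed edges is of the same order in $a$ and can
point anywhere. We will instead add up the pushes that a period of the
lattice gives over its whole lifetime.

That total involves a cancellation. Summation by parts gives
$\sum_{e\in E/\ZZ^2}c_e\nabla_e\psi\nabla_eh=0$, so $\rho$ vanishes if
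$c_eR_e$ is the same for all edges, as it is for unit weights on $\ZZ^2$.

\subsection{Outline of the proof}

Divide the edges into translates of a finite set, called cells. Suppose
that the walk comes within a large distance of a cell for the first time.
For the unreinforced walk, planar recurrence has two consequences. All
edges of the cell are crossed within a bounded time $T$ with high
probability. Moreover, the expected directions of these crossings hardly
depend on the direction of approach. Lemma \ref{lem:network} computes them,
and the resulting expected push is close to $a\rho$. With $T$ fixed and $a$
small, the same holds for the reinforced walk, whatever its past.

A Green function estimate shows that at least $n^{3/5}$ cells are
approached by time $n$. Their pushes dominate the martingale, which is of
order $n^{1/2}$. Renewal times then give a positive speed. This last part
follows the scheme developed for excited random walk in \cite{BW,BR,MPRV}
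and used in \cite{ABGK}. Our walk is not known to be a submartingale in any
direction, and the estimate for whole cells replaces that property.

Section \ref{sec:prelim} contains the martingale identity and the facts
about the unreinforced walk. Section \ref{sec:criterion} proves a criterion
for ballisticity that is valid for every $\beta$. Section \ref{sec:proofs}
verifies the criterion in the settings of Theorems
\ref{thm:generic}--\ref{thm:state} and proves Theorem \ref{thm:zero}.

\section{Notation and preliminary estimates}\label{sec:prelim}

\subsection{The process}

A \emph{state} is a pair $(x,F)$ consisting of a vertex and a set of edges
regarded as crossed. Under $\PP_{x,F}$ the walk starts at $x$, and $E_n$ is
the union of $F$ and the edges used in the first $n$ steps. At time $n$, an
edge $e$ has weight $\beta c_e$ if $e\in E_n$ and weight $c_e$ otherwise.
Let $w_n$ be the total weight at $X_n$, and let $(\FF_n)$ be the natural
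filtration. There is $\theta\in(0,1)$ such that every step to a neighbor
has conditional probability at least $\theta$. Constants $C,C_1,\delta>0$
may depend on the network, on $\beta$ and on the fixed data of Section
\ref{sec:criterion}. The values of $C$ and $\delta$ may vary between
occurrences.

For a function $f$ on $V$, put
$A_n(f)=\sum_{e\in E_n\setminus F}s_e\nabla_ef$. Part (a) of the next lemma
is a form of the martingale used on ladders in \cite{Sellke,KSS}. Both
parts also hold on $\ZZ^d$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The following process is a martingale:
\begin{equation}\label{eq:mart}
 M_n(f):=f(X_n)-f(X_0)+aA_n(f)-\beta\sum_{j<n}\frac{\Delta f(X_j)}{w_j}.
\end{equation}
\item[(b)] Suppose that $F$ and $F'$ contain the same edges at every vertex
outside a set $W$. If the walk visits $W$ finitely often on an event
$\mathcal A$, then $\PP_{x,F}(\mathcal A)>0$ if and only if
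$\PP_{x,F'}(\mathcal A)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step from $x$ to $y$ at time $j$ changes $f(X)+aA(f)$ by $f(y)-f(x)$ if
the edge is in $E_j$, and by $\beta(f(y)-f(x))$ otherwise. In both cases
the change times the current weight is $\beta c_{xy}(f(y)-f(x))$. Summing
over $y$ gives (a).

Along any given path, the two laws have the same transition probabilities
outside $W$, and their ratio in $W$ is between $\theta$ and $1/\theta$.
Hence $\PP_{x,F}\ge\theta^m\PP_{x,F'}$ on the set of paths with at most $m$
visits to $W$, and the same holds with $F,F'$ exchanged. This gives (b).
\end{proof}

\subsection{Estimates for the network walk}

The \emph{network walk} is the Markov chain obtained for $\beta=1$. We
write $\mathbf E_z$ for its expectation from $z$, and $d$ for graph
distance. Standard facts about electrical networks can be found in
\cite[Chapters 2 and 9]{LP}.

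The function $h$ in \eqref{eq:hpsi} exists for the following reason. If
$h_0(x+k)=h_0(x)+k$, then $\Delta h_0$ is periodic and sums to zero over a
period. It is therefore the Laplacian of a periodic function, which we
subtract from $h_0$. Uniqueness of $h$ and $\psi$ follows from the maximum
principle on the finite quotient. The next lemma constructs $\psi$ and
explains its role.

\begin{lemma}\label{lem:network}
Every periodic network has the following properties.
\begin{enumerate}
\item[(a)] It is recurrent, and $R(x,y)\le C\log(2+d(x,y))$. For $n\ge2$,
the resistance between $x$ and the complement of the ball of radius $n$
about $x$ is at most $C\log n$.
\item[(b)] The solution $\psi$ of \eqref{eq:hpsi} exists, and
$R(z,y)-R(z,x)\to\psi(y)-\psi(x)$ as $z\to\infty$.
\item[(c)] For $e=(x,y)$ and every $z$,
\[
 \mathbf E_z[s_e]=\frac{c_e\,(R(z,y)-R(z,x))}{2-c_eR_e}.
\]
\end{enumerate}
\end{lemma}

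\begin{proof}
The sets $\{x:|h(x)|\le Cn\}$ give disjoint cutsets of total weight $O(n)$,
so the Nash-Williams criterion gives recurrence. Fix a vertex $o$ and paths
from $o$ to $o+e_1$ and $o+e_2$. Replacing the edges of $\ZZ^2$ by
translates of these paths turns a flow on $\ZZ^2$ into a flow on the
network, and multiplies its energy by at most $C$. Thomson's principle and
the logarithmic resistance bounds on $\ZZ^2$ now give (a).

Let $g$ be the Green function grounded at $z$. Then $R(z,x)=g(x,x)$ and
$R(x,y)=g(x,x)+g(y,y)-2g(x,y)$, so that
\[
 R(z,y)-R(z,x)=R(x,y)+2(g(x,y)-g(x,x)).
\]
For $x\ne z$, the Laplacian of $g(x,\cdot)$ at $x$ is $-1$. Multiplying by
$c_{xy}$ and summing over $y$ gives
\begin{equation}\label{eq:lapR}
 \Delta R(z,\cdot)(x)=\sum_{e\ni x}c_eR_e-2+2\,\ind_{\{x=z\}},
\end{equation}
the case $x=z$ being immediate.

Since $R$ is a metric, $|R(z,y)-R(z,x)|\le R(x,y)$. Thus the functions
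$R(z,\cdot)-R(z,o)$ have pointwise subsequential limits as $z\to\infty$.
Any limit $\psi$ solves the equation for $\Delta\psi$ in \eqref{eq:hpsi}
and satisfies $|\psi(y)-\psi(x)|\le R(x,y)$. For $k\in\ZZ^2$, the function
$\psi(\cdot+k)-\psi$ is bounded and harmonic. By recurrence it equals a
constant $\lambda_k$. Now $n\lambda_k=\psi(o+nk)-\psi(o)=O(\log n)$, so
$\lambda_k=0$. Hence $\psi$ is periodic, and uniqueness of the periodic
solution with $\psi(o)=0$ proves (b).

For (c), put $u(z)=R(z,y)-R(z,x)$ and $r=2/c_e-R_e$. The function $u$ is
bounded, with $u(x)=R_e=-u(y)$. By \eqref{eq:lapR},
$\Delta u=2\ind_{\{y\}}-2\ind_{\{x\}}$. Consider the process that equals
$u(X_n)$ before $e$ is crossed and $rs_e$ from then on. Before the
crossing, its drift at $x$ is proportional to
\[
 \Delta u(x)+c_e(r-u(y))=-2+2=0.
\]
The drift at $y$ vanishes in the same way, and $u$ is harmonic elsewhere.
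The process is therefore a bounded martingale. Since $e$ is crossed almost
surely, $u(z)=r\,\mathbf E_z[s_e]$.
\end{proof}

\section{A criterion for ballisticity}\label{sec:criterion}

\subsection{Cells}

In this section $\beta>0$ is arbitrary. Let $E_*\ne E$ be a translation
invariant set of edges, possibly empty, which are crossed in advance. Let
$S$ contain one edge from each orbit of $E\setminus E_*$. The \emph{cells}
$S+k$, $k\in\ZZ^2$, partition $E\setminus E_*$. Fix a finite set
$U\subset V$ containing all endpoints of $S$, and let $\partial U$ be the
set of vertices of $U$ with a neighbor outside $U$.

Fix also a unit vector $\ell$ and an integer $T\ge1$, and put
$H=\ell\cdot h$. For a walk started with $F\cap S=\varnothing$, define
\begin{equation}\label{eq:Y}
 Z(n)=-a\sum_{e\in S\cap E_n}s_e\nabla_eH,\qquad
 B=|a|\sum_{e\in S}|\nabla_eH|,\qquad
 Y=Z(T)-2B\,\ind_{\{S\not\subset E_T\}}.
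\end{equation}
Thus $Z(n)$ is the push given by $S$ up to time $n$. The penalty in $Y$
ensures that
\begin{equation}\label{eq:penalty}
 Z(n)\ge Y\qquad\text{for all }n\ge T.
\end{equation}

\begin{proposition}\label{prop:criterion}
Suppose that there is $\gamma>0$ such that
\begin{equation}\label{eq:hyp}
 \EE_{x,F}[Y]\ge\gamma\qquad\text{whenever }x\in\partial U,\
 F\supset E_*\text{ and }F\cap S=\varnothing .
\end{equation}
Then, from any state $(o,E_*)$, the law of large numbers and the invariance
principle in Theorem \ref{thm:weak} hold with a deterministic velocity $v$
satisfying $\ell\cdot v>0$.
\end{proposition}

We prove the proposition in the next two subsections. Let $\sigma_k$ be the
hitting time of $U+k$, and let $N_n=\#\{k:\sigma_k\le n\}$. At most $|U|$
of the times $\sigma_k$ can take any given value.

\subsection{Displacement}

We first show that $N_n$ is much larger than $\sqrt n$. For unit weights on
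$\ZZ^2$, Bou-Rabee and Peres \cite{BP} proved a range bound with the better
exponent $2/3$, and they also used a truncated Green function to bound
occupation times. The following weaker estimate holds on every periodic
network and from every state.

\begin{lemma}\label{lem:cells}
For every state $(x,F)$ with $F\supset E_*$,
\[
 \PP_{x,F}(N_n<n^{3/5})\le C\exp(-\delta n^{1/10}).
\]
\end{lemma}

\begin{proof}
Let $n\ge2$, $L(y)=\#\{j<n:X_j=y\}$ and $L^*=\max_yL(y)$. Every vertex is
within bounded distance of $\bigcup_k(U+k)$. Outside an event of
probability $Ce^{-\delta n}$, the walk therefore makes at least $\delta n$
visits to this set before time $n$. In that case
\begin{equation}\label{eq:count}
 \delta n\le|U|\,N_nL^* .
\end{equation}

To bound $L^*$, fix $y$ with $d(x,y)\le n$. Let $g$ vanish outside the ball
of radius $2n$ about $y$ and satisfy $\Delta g=-\ind_{\{y\}}$ in this ball.
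By Lemma \ref{lem:network}(a),
\[
 0\le g\le g(y)=\sum_ec_e(\nabla_eg)^2\le C\log n .
\]
The walk stays in the ball through time $n$, and
$|E_n\setminus F|\le|S|N_n$. Applying \eqref{eq:mart} to $g$, and the
Cauchy--Schwarz inequality to $A_n(g)$, gives
\[
 L(y)\le C_1\bigl(M_n(g)+\log n+(N_n\log n)^{1/2}\bigr)_+ .
\]

The increments of $M(g)$ through time $n$ are at most $C\log n$ in absolute
value, and its predictable quadratic variation satisfies
\[
 \langle M(g)\rangle_n\le C\sum_zL(z)\sum_{e\ni z}c_e(\nabla_eg)^2
 \le CL^*\log n .
\]
Take $\lambda=\eta/\log n$, with a small constant $\eta>0$. Since
$e^t\le1+t+t^2$ for $|t|\le1$, the process
$\exp(\lambda M_j(g)-\lambda^2\langle M(g)\rangle_j)$, $j\le n$, is a
supermartingale. With probability at least $1-\exp(-n^{1/10})$, therefore,
\[
 M_n(g)\le C\eta L^*+\eta^{-1}n^{1/10}\log n .
\]
Take a union bound over the $O(n^2)$ choices of $y$, and then let $y$
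maximize $L(y)$. If $\eta$ is small enough that $C_1C\eta\le1/2$, we obtain
\[
 L^*\le C(N_n\log n)^{1/2}+Cn^{1/10}\log n .
\]
For large $n$, this bound and \eqref{eq:count} are incompatible with
$N_n<n^{3/5}$.
\end{proof}

\begin{lemma}\label{lem:displacement}
Assume \eqref{eq:hyp}. If $F\supset E_*$ and $F\setminus E_*$ is finite,
then
\[
 \PP_{x,F}\bigl(H(X_n)-H(X_0)<\sqrt n\bigr)\le C\exp(-\delta n^{1/10}),
\]
where $C$ may also depend on $|F\setminus E_*|$. In particular
$H(X_n)\to\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $Z_k(n)$ be the sum of $-as_e\nabla_eH$ over the edges of $S+k$ in
$E_n\setminus F$. Then $|Z_k(n)|\le B$, and $Z_k(n)=0$ for $n<\sigma_k$.
Since $H$ is harmonic, \eqref{eq:mart} reads
\[
 H(X_n)-H(X_0)=M_n(H)+\sum_kZ_k(n).
\]

Call $k$ \emph{regular} if $\sigma_k>0$ and $(S+k)\cap F=\varnothing$. All
but boundedly many indices are regular. If $k$ is regular and
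$\sigma_k<\infty$, then at time $\sigma_k$ the walk is in $\partial U+k$
and no edge of $S+k$ has been crossed. Let $Y_k$ be the variable $Y$ for
the walk after time $\sigma_k$, translated by $-k$. It is bounded and
$\FF_{\sigma_k+T}$-measurable, and \eqref{eq:hyp} gives
$\EE[Y_k\mid\FF_{\sigma_k}]\ge\gamma$. Put
\[
 \xi_j=\sum_{k\text{ regular},\ \sigma_k=j}
       \bigl(Y_k-\EE[Y_k\mid\FF_j]\bigr).
\]
At most $|U|T$ indices satisfy $n-T<\sigma_k\le n$. By \eqref{eq:penalty},
\begin{equation}\label{eq:lower}
 H(X_n)-H(X_0)\ge\gamma N_n+M_n(H)+\sum_{j\le n-T}\xi_j-C .
\end{equation}

Each $\xi_j$ is bounded, is $\FF_{j+T}$-measurable, and has mean zero given
$\FF_j$. Along each residue class modulo $T$, these variables are therefore
martingale differences. The increments of $M(H)$ are also bounded. By
Azuma's inequality, the two middle terms in \eqref{eq:lower} sum to at
least $-n^{11/20}$, outside an event of probability
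$C\exp(-\delta n^{1/10})$. Lemma \ref{lem:cells} completes the proof, since
$3/5>11/20$.
\end{proof}

\subsection{Renewal times}\label{sec:renewal}

We use the renewal construction of Sznitman and Zerner \cite{SZ}, which
B\'erard and Ram\'irez \cite{BR} adapted to excited random walk. A time
$n\ge1$ is a \emph{record} if $H(X_n)>\max_{j<n}H(X_j)$. At a record, the
last edge is the only edge used by the walk that has an endpoint in
$\{H\ge H(X_n)\}$.

To obtain identically distributed pieces, we prescribe the orbit of this
last edge. Choose $k$ with $\ell\cdot k>0$, and concatenate translates of a
path from $o$ to $o+k$. This infinite path has infinitely many records, so
infinitely many of them are reached by translates of one directed edge
$e^*=(x^*,y^*)$. Call a record \emph{marked} if it is reached by a
translate of $e^*$. From any vertex we can join the infinite path and
follow it to a marked record. By periodicity, there is thus $K<\infty$ such
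that from every vertex some path of length at most $K$ ends in a marked
record of that path.

Let $\PP^*$ be the law from the state $(y^*,E_*\cup\{e^*\})$, and put
\[
 D=\inf\{n:H(X_n)<H(X_0)\}.
\]
After a marked record, and up to the first drop below the record value,
the walk is conditionally distributed as a translate of the walk under
$\PP^*$ up to time $D$.

\begin{lemma}\label{lem:escape}
Under \eqref{eq:hyp}, $\PP^*(D=\infty)>0$ and
$\PP^*(m\le D<\infty)\le C\exp(-\delta m^{1/10})$.
\end{lemma}

\begin{proof}
The second assertion follows by summing Lemma \ref{lem:displacement} over
$n\ge m$. By the same lemma and periodicity, there is $J$ such that, from
every state $(x,E_*)$, with positive probability $H(X_n)\ge H(x)-J$ for all
$n$ and $H(X_n)\to\infty$. By Lemma \ref{lem:basic}(b), this remains true
if finitely many further edges are crossed in advance.

From any vertex we can move within its level set of $H$ to a vertex where
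$H$ is not locally constant. By harmonicity that vertex has a neighbor
with a larger value, and the positive increments of $H$ are bounded below.
Hence there is a finite path from $y^*$, along which $H$ is nondecreasing,
to a vertex $x$ with $H(x)\ge H(y^*)+J$. With positive probability the walk
follows this path and afterwards stays in $\{H\ge H(x)-J\}$. Then
$D=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $\tau_1<\tau_2<\cdots$ be the marked records after which $H$ never
drops below the record value. To find $\tau_1$, wait for a marked record
and call this an attempt. If $H$ later drops below its value, the attempt
has failed, and we wait for the next marked record after the drop. Every
attempt succeeds with conditional probability $\PP^*(D=\infty)>0$. Thus
the number of attempts is geometric, and the first success is $\tau_1$.

The event $\{\tau_1=n\}$ is the intersection of two events. The first says
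that $n$ is a marked record and that every earlier marked record has been
followed by a drop before time $n$. It belongs to $\FF_n$. The second says
that there is no drop below $H(X_n)$ after time $n$. Consequently, given
the path through $\tau_1$, the translated future has law
$\PP^*(\,\cdot\mid D=\infty)$. By iteration, the translated pieces between
successive times $\tau_i$ are independent and identically distributed.

We next bound the tail of $\tau_1$, under either $\PP_{o,E_*}$ or $\PP^*$.
After any record, the walk produces a marked record within $K$ steps with
probability at least $\theta^K$. If it does not, we wait for a new record
and try again. Each trial raises the running maximum of $H$ by at most $C$.
The increase of the maximum while waiting for an attempt therefore has an
exponential tail, conditionally on the past. During a failed attempt the
maximum increases by at most $C$ times its duration, which is controlled by
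Lemma \ref{lem:escape}. If $H(X_{\tau_1})-H(X_0)\ge u$, then either there
are more than $\sqrt u$ attempts, or one of these increases among the first
$\sqrt u$ attempts is at least $\sqrt u/2$. Hence
\[
 \PP\bigl(H(X_{\tau_1})-H(X_0)\ge u\bigr)\le C\exp(-\delta u^{1/20}).
\]
On $\{\tau_1>n\}$ we have $H(X_n)<H(X_{\tau_1})$. Taking $u=\sqrt n$ and
using Lemma \ref{lem:displacement} gives
\[
 \PP(\tau_1>n)\le C\exp(-\delta n^{1/40}).
\]
The same bound holds under $\PP^*(\,\cdot\mid D=\infty)$, and so it holds
for $\tau_2-\tau_1$.

The durations of the pieces thus have all moments, and the steps of $h(X)$
are bounded. The strong law and Donsker's theorem for the independent
pieces, followed by the time change $\tau_i/i\to\EE[\tau_2-\tau_1]$, give
both limit theorems, with
\[
 v=\frac{\EE[h(X_{\tau_2})-h(X_{\tau_1})]}{\EE[\tau_2-\tau_1]}.
\]
Finally $\ell\cdot v>0$, because $H(X_{\tau_2})>H(X_{\tau_1})$.
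\end{proof}

\section{Ballisticity and zero speed}\label{sec:proofs}

\subsection{Weak reinforcement}

We verify \eqref{eq:hyp} by comparison with a reference walk. The following
choice of $U$ and $T$ will be used twice. Suppose that the reference walk
crosses every edge of $S$ almost surely, and that the mean of
$Z(\infty)/|a|$ tends to a limit $z>0$ as the starting point tends to
infinity. Put $b=B/|a|$. Choose a ball $U$ so large that this mean is at
least $3z/4$ on $\partial U$. Then choose $T$ so that
$\{S\not\subset E_T\}$ has probability at most $z/(12b)$ from each of the
finitely many vertices of $\partial U$. Since
$Y\ge Z(\infty)-3B\ind_{\{S\not\subset E_T\}}$, the reference walk
satisfies
\begin{equation}\label{eq:reference}
 \EE_x[Y/|a|]\ge z/2\qquad(x\in\partial U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Take $E_*=\varnothing$. Let $\ell_0$ be a unit vector with
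$\ell_0\cdot\rho>0$, and put $\ell=\operatorname{sgn}(a)\ell_0$. As
functions of the path,
\[
 Z(n)/|a|=-\sum_{e\in S\cap E_n}s_e\,\ell_0\cdot\nabla_eh
\]
and $Y/|a|$ do not depend on $a$. Take the network walk as the reference.
By Lemma \ref{lem:network} and \eqref{eq:rho}, the mean of $Z(\infty)/|a|$
tends to $z=\ell_0\cdot\rho$. Thus \eqref{eq:reference} holds with $U$ and
$T$ independent of $a$.

For $|a|\le1/2$ and any set of crossed edges, each step of the reinforced
walk is within $C|a|$ in total variation of a step of the network walk,
where $C$ depends only on the network. The laws of the first $T$ steps are
therefore within $CT|a|$. Since $|Y|\le3b|a|$, condition \eqref{eq:hyp}
holds with $\gamma=|a|z/4$ for all sufficiently small $a\ne0$. Proposition
\ref{prop:criterion} gives the limit theorems, with $a\,\ell_0\cdot v>0$.

Apply this conclusion to two vectors $\ell_0$, on opposite sides of $\rho$
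and almost orthogonal to it. For small $a$, the vector $av$ then lies in a
prescribed narrow cone around $\rho$. This proves the last assertion.
\end{proof}

\subsection{Generic weights}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We show that $\rho$ is a real analytic function of the $p$-periodic weights
and is not identically zero. Its zero set is then closed, nowhere dense and
of measure zero, and Theorem \ref{thm:weak} applies on the complement.

Consider the Hilbert space of functions of finite energy on $\ZZ^2$, modulo
constants. The form $\mathcal E_c(f)=\sum_ec_e(\nabla_ef)^2$ is represented
by an invertible operator $Q_c$ that is linear in $c$. If $\phi_e$
represents the functional $\nabla_e$, then
\begin{equation}\label{eq:variational}
 R_e=\sup_f\frac{(\nabla_ef)^2}{\mathcal E_c(f)}
    =\langle\phi_e,Q_c^{-1}\phi_e\rangle .
\end{equation}
Thus $R_e$ is analytic in $c$. The gradients of $h$ and $\psi$ are
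determined by the finite linear systems \eqref{eq:hpsi}, so they are
analytic too, and so is $\rho$.

To find weights with $\rho\ne0$, we use a subnetwork $G_0$ on which $\rho$
can be computed. It contains the lines $\{x_1\in p\ZZ\}$ and
$\{x_2\in p\ZZ\}$. On the vertical lines each edge has resistance $1/p$.
On the horizontal lines, the $p$ edges between successive junctions have
resistances
\[
 r_1=r,\qquad r_2=\cdots=r_p=r':=\frac{1-r}{p-1},
\]
where $0<r<1$ and $r\ne1/p$. Join each vertex off these lines to its lower
neighbor by an edge of weight one. These last edges form pendant paths.
They do not affect resistances between vertices of the lines, and $h$ is
constant along them, so we may ignore them in the computation.

The junctions form an electrical copy of $\ZZ^2$ with unit resistances, in
which neighbors are at resistance $1/2$. The rest of the network therefore
has resistance one between the ends of any horizontal chain. For the $j$th
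edge of the chain, this gives $c_eR_e=1-r_j/2$. Normalize $\psi$ to vanish
at the junctions, and put $t_j=r_1+\cdots+r_j$. At the $j$th interior
vertex of the chain, \eqref{eq:hpsi} reads
$\Delta\psi=-(r_j+r_{j+1})/2$. Its solution is $\psi_j=t_j(1-t_j)/2$. The
first coordinate of $h$ increases by $r_j$ along the $j$th edge and is
constant on vertical lines. The first coordinate of $\rho(G_0)$ is
therefore
\[
 -\sum_{j=1}^p\frac{\psi_j-\psi_{j-1}}{1+r_j/2}
 =\frac{r(1-r)}2\left(\frac1{1+r'/2}-\frac1{1+r/2}\right)\ne0 .
\]

Finally, give weight $\eta>0$ to all edges of $\ZZ^2$ outside $G_0$. The
endpoints of each such edge are joined by a path of bounded length in
$G_0$, so the energy forms satisfy
$\mathcal E_0\le\mathcal E_\eta\le(1+C\eta)\mathcal E_0$. By
\eqref{eq:variational}, the resistances converge to those of $G_0$ as
$\eta\downarrow0$. Since $G_0$ is connected, the solutions of
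\eqref{eq:hpsi} converge as well. The added edges contribute $O(\eta)$ to
\eqref{eq:rho}. Hence $\rho\to\rho(G_0)\ne0$.
\end{proof}

\subsection{Unit weights with edges crossed in advance}

\begin{proof}[Proof of Theorem \ref{thm:state}]
Let $S$ consist of $(0,e_1)$ and $(0,e_2)$, both oriented away from the
origin. As reference, take the walk for which these are the only uncrossed
edges. After dividing all weights by $\beta$, a crossed edge has weight one
and an uncrossed edge has weight $\varepsilon=1/\beta$. By recurrence, both
edges of $S$ are crossed almost surely. Let $s'$ and $s''$ be the signs of
their first crossings, in order of occurrence. We compute the limit of
$\EE_x[s'+s'']$ as $x\to\infty$.

For unit weights, $R(0,e_i)=1/2$ and $R(e_1,e_2)=2/\pi$
\cite[Section 15]{Spitzer}. Reduce $\ZZ^2$ to the three vertices
$0,e_1,e_2$. The resulting triangle has a conductance $g$ from $0$ to each
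$e_i$ and a conductance $g'$ between $e_1$ and $e_2$. The two resistances
give $g'+g/2=\pi/2$ and $g+gg'/(g+g')=2$, so
\[
 g=\frac\pi{\pi-1},\qquad \frac{g'}g=\frac{\pi-2}2 .
\]
Without the edges of $S$, the conductance from $0$ to $e_i$ is
$\kappa:=g-1=1/(\pi-1)$.

The function $R(\cdot,e_1)+R(\cdot,e_2)-2R(\cdot,0)$ is bounded, is
harmonic off these three vertices, and tends to zero at infinity by Lemma
\ref{lem:network}(b). It equals $1$ at $0$ and $2/\pi-1$ at each $e_i$. By
optional stopping, the probability of hitting $0$ before $\{e_1,e_2\}$
tends to $(\pi-2)/(2\pi-2)=(1-\kappa)/2$.

Before the first crossing, the walk alternates between $\{0\}$ and
$\{e_1,e_2\}$. From either set, it reaches the other without using $S$ with
probability $\kappa/(\kappa+\varepsilon)$, and otherwise crosses an edge of
$S$ first. Summing the alternating geometric series, the mean of $s'$ is
$\varepsilon/(2\kappa+\varepsilon)$ from $0$, and its negative from $e_i$.
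Therefore
\[
 \EE_x[s']\longrightarrow-q,\qquad
 q:=\frac{\kappa\varepsilon}{2\kappa+\varepsilon}
   =\frac{\varepsilon}{2+(\pi-1)\varepsilon}.
\]

Suppose that the first edge crossed is $\{0,e_1\}$; the other case is
symmetric. The walk is now at $e_1$ if $s'=1$ and at $0$ if $s'=-1$. Without
the remaining edge, the conductance between $0$ and $e_2$ is one. The same
alternating series shows that the mean of $s''$ is
$\varepsilon/(2+\varepsilon)$ from $0$ and its negative from $e_2$. From
$e_1$ it is multiplied by $(g-g')/(g+g')=(4-\pi)/\pi$. Hence
\[
 \EE_x[s'']\longrightarrow\frac\varepsilon{2+\varepsilon}
 \left(\frac{1+q}2+\frac{1-q}2\cdot\frac{4-\pi}\pi\right)
 =\frac{\varepsilon\,(2+(\pi-2)q)}{\pi(2+\varepsilon)}.
\]
Adding the two limits and multiplying by $-a=1-\beta$ gives
\begin{equation}\label{eq:corner}
 \lim_{x\to\infty}\EE_x[-a(s'+s'')]
 =\frac{2(\pi-2)(\beta-1)^2}{\pi(2\beta+1)(2\beta+\pi-1)}>0 .
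\end{equation}

Choose $U$ and $T$ as in \eqref{eq:reference}, using the function $x_1+x_2$
in place of $H$. Let $N$ be so large that no endpoint of another translate
of $S$ by $N\ZZ^2$ is within distance $T$ of $U$. Regard $\ZZ^2$ as a
periodic network under $N\ZZ^2$, let $E_*$ be the set of edges crossed in
advance, and take $\ell=(1,1)/\sqrt2$. Then $H=(x_1+x_2)/(\sqrt2N)$, which
only rescales $Y$. From every state in \eqref{eq:hyp}, the first $T$ steps
have exactly the law of the reference walk. Thus \eqref{eq:hyp} holds, and
Proposition \ref{prop:criterion} gives a deterministic velocity with
$\ell\cdot v>0$. Reflection in the diagonal shows that it is parallel to
$e_1+e_2$.
\end{proof}

\subsection{Zero speed}

The last proof combines the symmetries of $\ZZ^d$ with ideas from random
walks in random environments: Kalikow's zero--one law \cite{Kalikow} and
Zerner's law of large numbers \cite{Zerner}. A compactness argument
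replaces the Markov property, which is not available here.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Put $H(x)=x_1$ and call $H$ the level. Let $\PP^*$ be the law from the
origin with only $\{-e_1,0\}$ crossed, and define $D$ as in Section
\ref{sec:renewal}. Every record is now marked. Since each step has
probability at least $\theta$, the walk leaves every slab almost surely.

We first show that $\PP^*(D=\infty)=0$. Suppose otherwise. The construction
in Section \ref{sec:renewal} then applies to each coordinate and to its
negative. On the event that one of these is unbounded above, it produces
infinitely many renewal times, so that coordinate tends to infinity in the
corresponding direction. Thus almost surely every coordinate tends to
$+\infty$ or to $-\infty$. Work on the event $\{H(X_n)\to+\infty\}$, which
has probability $1/2$. The pieces between its renewal times are independent
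and identically distributed, and their law is invariant under
$x_2\mapsto-x_2$. Along these times the second coordinate is therefore a
random walk with symmetric increments. By symmetry and the Hewitt--Savage
zero--one law, it almost surely tends neither to $+\infty$ nor to
$-\infty$. This is a contradiction.

Next let $\mathcal K$ be the collection of all sets of edges contained in
$\{x_1\le0\}$. We claim that
\begin{equation}\label{eq:return}
 \PP_{0,F}\Bigl(\inf_nH(X_n)=-\infty\Bigr)=1\qquad(F\in\mathcal K).
\end{equation}
Suppose that the walk stays at levels at least $-J$ with positive
probability. On this event it almost surely visits $\{x_1\le0\}$ finitely
often, because each visit gives a chance of at least $\theta^{J+1}$ to go
below $-J$. By Lemma \ref{lem:basic}(b), the event also has positive
probability when $F$ is the straight path from $-(J+1)e_1$ to $0$. Up to
translation, this is the state reached under $\PP^*$ after $J$ steps in
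direction $e_1$. Hence $\PP^*(D=\infty)>0$, which proves the claim by
contradiction. Taking $F=\varnothing$ and using symmetry shows that every
coordinate is unbounded above and below.

For $J,L\ge1$, let $f_{J,L}(F)$ be the $\PP_{0,F}$-probability of reaching
level $L$ before level $-J$. The exit time from the slab has an exponential
tail uniformly in $F$, and the first $n$ steps depend on finitely many
edges. So $f_{J,L}$ is continuous on $\mathcal K$, which is compact in the
product topology. By \eqref{eq:return}, it decreases to zero as
$L\to\infty$. Dini's theorem gives $L(J)$ such that $f_{J,L(J)}\le1/2$ on
$\mathcal K$.

Put $L_0=1$ and $L_{i+1}=L_i+L(L_i)$, and let $\zeta_m$ be the hitting time
of level $m$. Let $I_{m,i}$ be the indicator that the walk visits level $m$
between $\zeta_{m+L_i}$ and $\zeta_{m+L_{i+1}}$. At time $\zeta_{m+L_i}$,
the translated set of crossed edges belongs to $\mathcal K$, so $I_{m,i}$
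has conditional mean at least $1/2$. For fixed $i$, the time intervals
belonging to a residue class of $m$ modulo $L_{i+1}-L_i$ do not overlap.
The strong law for bounded martingale differences therefore gives
\[
 \liminf_{n\to\infty}\frac1n\sum_{m=1}^nI_{m,i}\ge\frac12
 \qquad\text{almost surely}.
\]
Different pairs $(m,i)$ count visits at different times, so for every
$K\ge1$,
\[
 \zeta_{n+L_K}\ge\sum_{i<K}\sum_{m=1}^nI_{m,i}.
\]
Thus $\liminf_n\zeta_n/n\ge K/2$ for every $K$. It follows that
$\limsup_nH(X_n)/n\le0$, and symmetry gives $X_n/n\to0$.
\end{proof}

\end{document}
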